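\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\catz}{\operatorname{cat}_{0}}
\newcommand{\wt}{\operatorname{wt}}
\numberwithin{equation}{section}
\title[Toomer gaps on elliptic manifolds]
{Long Gaps in the Toomer Spectrum\\ of Rationally Elliptic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62, 55M30, 57R65}
\keywords{Toomer invariant, Milnor--Moore spectral sequence, elliptic
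manifold, minimal Sullivan model, rational category}

\begin{document}
\begin{abstract}
We construct rationally elliptic closed manifolds on which the Toomer
invariants of the cohomology classes skip arbitrarily many consecutive
integers. This answers a question of Lupton, the elliptic case of a
question of F\'elix. For all $\ell\geq2$ and $r\geq6\ell$, an explicit
minimal Sullivan algebra with nine generators has rational category $r$,
and the Toomer invariants of its nonzero classes are exactly
\[
 0,\ 1,\ \ldots,\ r-\ell\qquad\text{and}\qquad r.
\]
Thus $\ell-1$ consecutive columns of the Milnor--Moore spectral sequence
vanish at $E_\infty$ below the last nonzero one. The proof detects the
orientation on a quotient with zero differential, and shows that a cocycle
with a short image in that quotient would force a primitive which does not
exist. Every model is realized by a simply connected closed smooth
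manifold, and even regradings give examples of arbitrarily high rational
connectivity.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

The minimal Sullivan model of a simply connected space is filtered by word
length, and this filtration passes to rational cohomology. For a rationally
elliptic space, its last nonzero step is the rational
Lusternik--Schnirelmann category. We show that long runs of the earlier
steps can contribute nothing, even for closed manifolds whose rational
homotopy has total rank nine.

Let $M$ be a minimal Sullivan algebra with augmentation ideal $\m$. The
\emph{Toomer invariant} of a nonzero homogeneous class $\gamma\in H(M)$ is
\begin{equation}\label{eq:e0}
 e_0(\gamma)=\max\{k:\ \gamma\text{ is represented by a cocycle in }\m^k\}.
\end{equation}
We call the set $\Sigma(M)$ of all these integers the \emph{Toomer
spectrum}. Its supremum is $e_0(M)$. For a space $X$, the same notation
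refers to the minimal model. The space has an \emph{$e_0$-gap} if
$k\in\Sigma(X)$ and $k-1\notin\Sigma(X)$ for some $k\geq1$. Lupton asked
whether an elliptic space can have an $e_0$-gap
\cite[Section~3]{Lupton2002}.

\subsection{The geometric result}

Fix integers $n\geq\ell\geq2$. Our models are
\begin{equation}\label{eq:model}
 M_{\ell,n}=\bigl(\Lambda(x,y,b_0,b_1,b_2,z,s,t,w),d\bigr),
\end{equation}
where $x,y,z$ are even and the other six generators are odd. With the
abbreviation $R=x^{\ell-1}b_1-y^{\ell-1}b_0$, the differential is
\begin{equation}\label{eq:differential}
 \begin{gathered}
 dx=dy=0,\qquad db_0=x^\ell,\qquad db_1=xy^{\ell-1},\qquad db_2=y^\ell,
 \qquad dz=y^{\ell-1}R,\\
 ds=xz^{\ell-1}-(\ell-1)z^{\ell-2}y^{\ell-1}b_0b_1,\qquad
 dt=yz^{\ell-1}-(\ell-1)z^{\ell-2}b_2R,\\
 dw=z^n+nz^{n-\ell}y^{\ell-2}Rt.
 \end{gathered}
\end{equation}
The degrees are listed in \eqref{alg:degrees}.

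\begin{theorem}\label{thm:main}
Let $\ell\geq2$, $r\geq6\ell$ and $K\geq0$ be integers. There is an
oriented, simply connected, closed smooth manifold $V=V_{\ell,r,K}$ whose
minimal model is an even regrading of $M_{\ell,r-2\ell}$. It is rationally
elliptic, with $\dim_\Q(\pi_*(V)\otimes\Q)=9$, and
\begin{equation}\label{eq:main}
 e_0(V)=\catz(V)=r,\qquad
 \Sigma(V)=\{0,1,\ldots,r-\ell\}\cup\{r\}.
\end{equation}
The manifold is rationally $(2K+1)$-connected. For $K=0$ its dimension is
$6(\ell-1)(r-2)+3$.
\end{theorem}

The answer to Lupton's question is therefore yes. Moreover, the length of
a gap is not bounded by any function of the rational homotopy rank. The
choice $r=6\ell$ makes the gap asymptotically one sixth of the category.

Section~\ref{sec:cells} draws two consequences. A gap of any prescribed
length can be followed by any prescribed positive number of attained
values. Also, attaching the top cell of $V_{\ell,r,K}$ raises $e_0$ by
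exactly $\ell$.

\subsection{Earlier work and the position of the result}

Toomer introduced his invariant through the Milnor--Moore spectral
sequence \cite{Toomer1974}. F\'elix and Halperin gave its description by
word length and related it to rational category \cite{FH1982}. In these
terms, $\Sigma(X)$ lists the nonzero columns of the $E_\infty$ term. The
number $e_0(\gamma)$ is also the strict category weight of $\gamma$ in the
sense of Rudyak and Strom; see \cite[Section~1]{Lupton2002}. The inequality
$e_0\leq\catz$ can be strict \cite{LS1981}, but F\'elix, Halperin and
Lemaire proved that it is an equality under Poincar\'e duality
\cite{FHL1998}. It is thus an equality for all elliptic spaces.

F\'elix asked whether any space has an $e_0$-gap. Kahl and Vandembroucq
found a Poincar\'e duality complex with one \cite{KV2002}; their example is
rationally hyperbolic. Lupton proved that an elliptic minimal algebra has
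no gaps if the differentials of its generators all have a single word
length \cite{Lupton2002}. He used this to bound the total Betti number from
below, and posed the general elliptic case as a question. Rami later gave a
no-gap theorem under the weaker hypothesis that the shortest homogeneous
part of the differential is elliptic, with an application to the Hilali
conjecture \cite{Rami2019}. We know of no earlier elliptic example with a
gap of any length.

Theorem~\ref{thm:main} shows that these no-gap theorems do not extend to
all elliptic spaces. It does not conflict with them. For $n>\ell$, the
shortest part of \eqref{eq:differential} has length $\ell$, and every power
of $z$ is a nonzero cohomology class for that part.

Our method comes from Parent's paper on homology nilpotency
\cite{Parent2026}, which does not consider the Toomer spectrum. His models
contain a non-closed even generator, a power of which is corrected to a
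cocycle and then killed. He eliminates regular pairs to reach a finite
quotient, and writes down an orientation of controlled word length. His
obstruction shows that a cycle forces certain primitives, and tests the
outcome against the orientation. He then regrades by weights and applies
rational surgery. We follow this plan with a different family and a
different obstruction. His arithmetic separation of degrees is not needed
here, because the powers of $\m$ are already homogeneous in weight.

The new feature is that every closed generator becomes exact when the
non-closed even generator is inverted. For comparison, generators with
differentials shaped like our $dz,dt,dw$ occur, for an unrelated purpose,
in a model of Bai, Liu and Zha \cite[Theorem~1.1(3)]{BLZ2026}. That model,
like Parent's, has a closed odd generator.

\subsection{How the proof works}

Let $C$ be the subalgebra of $M_{\ell,n}$ obtained by omitting $w$, and put
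$r=n+2\ell$. Setting $x,y,s,t$ equal to zero defines a morphism
\[
 \rho:C\longrightarrow E=\bigl(\Lambda(b_0,b_1,b_2,z),0\bigr).
\]
Three facts combine to produce the gap. First, $\rho$ is nonzero on every
cocycle of $C$ which represents the orientation. Second, the image under
$\rho$ of a cocycle of positive degree has length at least $\ell$: a
shorter term would force a primitive of $y^{\ell-1}R$ in the subalgebra
generated by $x,y,b_0,b_1,b_2$. Third, modulo an acyclic ideal, a
sufficiently long cocycle and its Poincar\'e dual both lie in $C$.

A class below the top degree with $e_0>r-\ell$ would then give a nonzero
element of $E$ of length greater than $r$ in the degree of the orientation.
There is no such element. Part~\ref{part:algebra} carries out this
argument, and Part~\ref{part:geometry} passes to manifolds.

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Minimal models and word length}

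We work over $\Q$, with differentials of degree $+1$, and refer to
\cite{FHT2001} for Sullivan models. Minimal algebras are simply connected
and of finite type. Such an algebra is \emph{elliptic} if it has finitely
many generators and finite-dimensional cohomology. Its cohomology then
satisfies Poincar\'e duality \cite[Theorem~3]{Halperin1977}. Category is
normalized so that a point has category zero. If a space $X$ has a
connected cdga model $Q$ with $(Q^+)^{k+1}=0$, then
\begin{equation}\label{eq:comparison}
 e_0(X)\leq\catz(X)\leq k;
\end{equation}
see \cite{FH1982} or \cite[Section~29]{FHT2001}. Multiplying
representatives shows that
\begin{equation}\label{eq:product}
 e_0(\gamma\gamma')\geq e_0(\gamma)+e_0(\gamma')
 \qquad\text{whenever }\gamma\gamma'\ne0.
\end{equation}
We say that an element has \emph{length at least $k$} if all its monomials
do.

\subsection{Regular pairs}

The next lemma is \cite[Lemma~3.1]{Parent2026}. We include a proof because
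we also apply it to an algebra with elements of negative degree.

\begin{lemma}\label{lem:pair}
Let $A$ be a $\Z$-graded cdga whose underlying algebra is
$A_0\otimes\Lambda u$, with $u$ odd. If $du$ belongs to $A_0$ and is not a
zero divisor there, then the ideal $(u,du)$ is acyclic.
\end{lemma}
\begin{proof}
The ideal is $uA_0\oplus(du)A_0$. For $a\in A_0$ one has
$d(ua)\equiv(du)a$ modulo $uA_0$. Hence $d$ is injective on $uA_0$, and the
ideal is the direct sum of $uA_0$ and $d(uA_0)$.
\end{proof}

\subsection{Even regradings}

Suppose that the generators of a minimal algebra $M$ have positive integer
weights, additive on products and preserved by $d$. For $K\geq0$, give an
element homogeneous in degree and weight the new degree
\begin{equation}\label{eq:regrade}
 |u|'=|u|+2K\wt(u).
\end{equation}
Parities are unchanged, so the same product and differential define a
minimal algebra $M(K)$. This is a special case of the even regradings in
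\cite[Section~2.4]{Parent2026}.

\begin{lemma}\label{lem:regrade}
One has $\Sigma(M(K))=\Sigma(M)$. If $M$ is elliptic, so is $M(K)$.
\end{lemma}
\begin{proof}
Let $F^k\subset H(M)$ be the subspace of classes represented in $\m^k$. It
is graded, so $k\in\Sigma(M)$ exactly when $F^k\ne F^{k+1}$. Neither $H(M)$
nor $F^k$ changes, as a vector space, under \eqref{eq:regrade}.
\end{proof}

\part{Elliptic models and their Toomer spectra}\label{part:algebra}

\section{The family and a finite quotient}\label{sec:family}

Fix $\ell\geq2$ for the rest of Part~\ref{part:algebra}, and write
$M_n=M_{\ell,n}$. Put $\kappa=6\ell-6$. The degrees of the generators are
\begin{equation}\label{alg:degrees}
 |x|=|y|=2,\quad |b_i|=2\ell-1,\quad |z|=\kappa,\quad
 |s|=|t|=(\ell-1)\kappa+1,\quad |w|=n\kappa-1.
\end{equation}
Note that $|b_i|<\kappa$ and $4<\kappa$. We use the subalgebras
\[
 B=\Lambda(x,y,b_0,b_1,b_2),\qquad C=B\otimes\Lambda(z,s,t),
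\]
so that $M_n=C\otimes\Lambda w$.

\subsection{The differential}

The element $R$ is an odd cocycle. It satisfies $R^2=0$, $Rb_0b_1=0$ and
$d(b_0b_1)=xR$. Set
\[
 \eta=y^{\ell-1}R=dz,\qquad p=y^{\ell-1}b_0b_1,\qquad p'=b_2R.
\]
Then
\begin{equation}\label{alg:primitives}
 dp=x\eta,\qquad dp'=y\eta,\qquad Rp=Rp'=0.
\end{equation}
It follows that $xz^a-az^{a-1}p$ and
\begin{equation}\label{alg:xi}
 \xi_a=yz^a-az^{a-1}p'
\end{equation}
are cocycles for every $a\geq0$; the second terms are absent when $a=0$.
For $a=\ell-1$ these cocycles are $ds$ and $dt$.

For $k\geq\ell$, put
\begin{equation}\label{alg:c}
 c_k=z^k+kz^{k-\ell}y^{\ell-2}Rt.
\end{equation}
Since $\eta R=0$ and $R\,dt=yz^{\ell-1}R$, the differential of
$z^{k-\ell}y^{\ell-2}Rt$ is $-z^{k-1}\eta$. Thus $c_k$ is a cocycle. It is
monic in $z$, and $R^2=0$ gives $c_kc_{k'}=c_{k+k'}$. As $dw=c_n$, we have
verified that $d^2=0$. The order of the generators in \eqref{eq:model} is a
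Sullivan order, and each of their differentials has length at least $\ell$.
Hence $M_n$ is minimal.

The differential preserves the positive weights
\begin{equation}\label{alg:weights}
 \begin{gathered}
 \wt(x)=\wt(y)=1,\qquad\wt(b_i)=\ell,\qquad\wt(z)=3\ell-2,\\
 \wt(s)=\wt(t)=(\ell-1)(3\ell-2)+1,\qquad\wt(w)=n(3\ell-2).
 \end{gathered}
\end{equation}

\subsection{Eliminating three regular pairs}

Lemma~\ref{lem:pair}, applied to $b_0$ and then to $b_2$, gives a
weight-preserving quasi-isomorphism
\begin{equation}\label{alg:Bbar}
 B\longrightarrow \Q[x,y]/(x^\ell,y^\ell)\otimes\Lambda b_1.
\end{equation}
The target vanishes in weights above $3\ell-2$, and all its boundaries are
polynomials in $x,y$. The image of $\eta$ is $x^{\ell-1}y^{\ell-1}b_1$. We
record the two consequences.

\begin{lemma}\label{alg:base}
The cohomology of $B$ vanishes in weights greater than $3\ell-2$, and
$\eta$ has no primitive in $B$.\qed
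\end{lemma}

\begin{proposition}\label{alg:quotient}
For every $n\geq\ell$, the projection
\[
 M_n\longrightarrow Q_n=M_n/(b_0,x^\ell,b_2,y^\ell,w,c_n)
\]
is a quasi-isomorphism. The algebra $M_n$ is elliptic of formal dimension
\begin{equation}\label{alg:N}
 N_n=(n+2\ell-2)\kappa+3.
\end{equation}
The top class is represented in $Q_n$ by
$T=x^{\ell-1}y^{\ell-1}z^{n-1}b_1st$, and $(Q_n^+)^{n+2\ell+1}=0$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:pair} to $b_0$, $b_2$ and $w$ in turn. The last step
is allowed because $c_n$ is monic in $z$. Division by $c_n$ gives the basis
\begin{equation}\label{alg:basis}
 x^iy^jz^ab_1^{e}s^{e'}t^{e''},\qquad
 0\leq i,j<\ell,\quad 0\leq a<n,\quad e,e',e''\in\{0,1\},
\end{equation}
of $Q_n$. In particular $M_n$ is elliptic. Each basis monomial divides $T$,
which has degree $N_n$ and length $n+2\ell$. All generators have degree at
least two, so $Q_n$ vanishes in degree $N_n-1$ and above degree $N_n$.
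Therefore $T$ is a cocycle and is not a boundary.

In $Q_n$, the relation $c_n=0$ reads
\[
 z^n=-nz^{n-\ell}x^{\ell-1}y^{\ell-2}b_1t.
\]
The right side has length $n+\ell-1>n$. Reduction to the basis
\eqref{alg:basis} therefore never shortens a word. Every word longer than
$T$ must reduce to zero.
\end{proof}

\section{The orientation and the attained values}\label{sec:values}

From now on $r=n+2\ell$. We factor the orientation in $n$ different ways,
always as a product of two cocycles whose lengths add up to $r$. Define
\begin{equation}\label{alg:factors}
 \mu=Rs+b_0b_1z^{\ell-1},\qquad
 \lambda_a=y^{\ell-2}\xi_at-b_2z^{a+\ell-1}\quad(a\geq0).
\end{equation}

\begin{lemma}\label{alg:orientation}
For every $a\geq0$, the elements $z^a\mu\in\m^{a+\ell+1}$ and
$\lambda_a\in\m^{a+\ell}$ are cocycles. For $0\leq a\leq n-1$, the product
$(z^{n-1-a}\mu)\lambda_a$ maps to $T$ in $Q_n$.
\end{lemma}
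\begin{proof}
The lengths can be read from the formulas, since $R$ has length $\ell$. By
\eqref{alg:primitives},
\[
 d(Rs)=-xRz^{\ell-1},\qquad d(b_0b_1z^{\ell-1})=xRz^{\ell-1}.
\]
Thus $d\mu=0$. Also $\eta\mu=0$, so $z^a\mu$ is closed.

Put $k=a+\ell-1$. Since $(p')^2=0$, we have
$\xi_a\,dt=\xi_a\xi_{\ell-1}=y\xi_k$. Using $y^{\ell-1}p'=b_2\eta$, we
obtain
\[
 d(y^{\ell-2}\xi_at)=y^\ell z^k-kz^{k-1}b_2\eta=d(b_2z^k).
\]
Hence $d\lambda_a=0$. Finally, $b_0$, $b_2$ and $p'$ vanish in $Q_n$. The
images of $\mu$ and $\lambda_a$ are therefore $x^{\ell-1}b_1s$ and
$y^{\ell-1}z^at$.
\end{proof}

\begin{proposition}\label{alg:attained}
One has $e_0(M_n)=\catz(M_n)=r$, and the top class has Toomer invariant
$r$. Each of the integers $0,1,\ldots,r-\ell$ belongs to $\Sigma(M_n)$.
\end{proposition}
\begin{proof}
Lemma~\ref{alg:orientation} represents the top class in $\m^r$.
Proposition~\ref{alg:quotient} and \eqref{eq:comparison} give the matching
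upper bound.

For $0\leq a\leq n-1$, the classes $[\lambda_a]$ and $[z^{n-1-a}\mu]$ have
Toomer invariants at least $a+\ell$ and $r-a-\ell$, respectively. Their
product is nonzero, so \eqref{eq:product} forces equality in both
estimates. The first family gives the values $\ell,\ldots,r-\ell-1$, and
$[z^{n-1}\mu]$ gives $r-\ell$. All boundaries lie in $\m^\ell$, so for
$0\leq a<\ell$ the class $[x^a]$ is nonzero and has Toomer invariant $a$.
\end{proof}

\section{Detecting the orientation}\label{sec:detect}

Every differential in $C$ belongs to the ideal $(x,y)$. Sending $x,y,s,t$
to zero therefore defines a morphism of cdgas
\begin{equation}\label{alg:rho}
 \rho:C\longrightarrow E=\bigl(\Lambda(b_0,b_1,b_2,z),0\bigr).
\end{equation}
Since $E$ has zero differential, $\rho$ is also defined on $H(C)$. We show
that a class in its kernel cannot represent the orientation of $M_n$.

\begin{lemma}\label{alg:local}
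If $\gamma\in H(C)$ and $\rho(\gamma)=0$, then $[c_k]\gamma=0$ for some
$k\geq\ell$.
\end{lemma}
\begin{proof}
Invert $z$, with $d(z^{-1})=-z^{-2}\eta$. As an algebra,
$C[z^{-1}]=P[x,y]$, where $P=E[z^{-1}]\otimes\Lambda(s,t)$. Consider
\[
 x'=z^{1-\ell}ds=x-(\ell-1)z^{-1}p,\qquad
 y'=z^{1-\ell}dt=y-(\ell-1)z^{-1}p'.
\]
The elements $p,p'$ lie in the nilpotent ideal $(b_0,b_1,b_2)$. The
$P$-algebra map $x\mapsto x'$, $y\mapsto y'$ induces the identity on the
quotients of consecutive powers of this ideal, and so is an automorphism.
Thus $C[z^{-1}]$ is also the polynomial algebra $P[x',y']$.

Lemma~\ref{lem:pair} now applies to $s$ and then to $t$. The resulting
quotient is $E[z^{-1}]$. The quotient map is the localization of $\rho$,
because the latter kills $s,t,x',y'$ and is the identity on $E[z^{-1}]$.
Hence $\rho$ becomes a quasi-isomorphism after inverting $z$, and $\gamma$
vanishes in $H(C[z^{-1}])$.

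The cocycle $c_\ell$ differs from $z^\ell$ by an even element of square
zero. Inverting $z$ is therefore the same as inverting $c_\ell$, and
$H(C[z^{-1}])=H(C)[c_\ell^{-1}]$. Some positive power
$c_\ell^j=c_{j\ell}$ must annihilate $\gamma$.
\end{proof}

\begin{proposition}\label{alg:detector}
If $\gamma\in H^{N_n}(C)$ has nonzero image in $H(M_n)$, then
$\rho(\gamma)\ne0$.
\end{proposition}
\begin{proof}
Let $k\geq\ell$. Since $c_kc_n=c_{n+k}$, the formula
\[
 \varphi(u+wu')=c_ku+wu'\qquad(u,u'\in C)
\]
defines a cochain map $M_n\to M_{n+k}$ of degree $k\kappa$. This is the
usual comparison map between Koszul complexes. As $c_k$ is monic in $z$, we
get an exact sequence
\[
 0\longrightarrow M_n\xrightarrow{\ \varphi\ }M_{n+k}
 \longrightarrow C/(c_k)\longrightarrow0.
\]
By Lemma~\ref{lem:pair}, the last term is quasi-isomorphic to $M_k$. Its
cohomology vanishes above degree $N_k$, and in particular in degree
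$N_{n+k}-1=N_k+n\kappa-1$. Hence $\varphi$ induces an injection
$H^{N_n}(M_n)\to H^{N_{n+k}}(M_{n+k})$.

It follows that $[c_k]\gamma$ has nonzero image in $H(M_{n+k})$. Thus
$[c_k]\gamma\ne0$ for every $k\geq\ell$, and Lemma~\ref{alg:local} gives
$\rho(\gamma)\ne0$.
\end{proof}

\begin{remark}
Since $\rho(x)=\rho(y)=0$, a cocycle $u$ for which $xu$ or $yu$ represents
the orientation cannot lie in $C$. Every representative of a class dual to
$x$ or $y$ is thus forced to contain $w$, and this keeps it short. By
Lemma~\ref{alg:orientation}, the orientation itself needs no such term.
\end{remark}

\section{The obstruction and the gap}\label{sec:gap}

\subsection{A forced primitive}

\begin{proposition}\label{alg:forced}
If $v\in C$ is a cocycle of positive degree, then $\rho(v)$ has length at
least $\ell$.
\end{proposition}
\begin{proof}
Suppose that $\rho(v)$ contains a monomial of length at most $\ell-1$.
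Every generator of $E$ has degree at most $\kappa$, so
$|v|\leq(\ell-1)\kappa<|s|=|t|$. We may therefore write
$v=\sum_jz^jv_j$ with $v_j\in B$. The equation $dv=0$ becomes
\begin{equation}\label{alg:recurrence}
 dv_j=-(j+1)\eta v_{j+1}\qquad(j\geq0).
\end{equation}
Let $a$ be the exponent of $z$ in the short monomial. Then
$\rho(v_a)\in\Lambda(b_0,b_1,b_2)$ is nonzero.

Take $j=a$ in \eqref{alg:recurrence} and compare the terms of polynomial
degree $\ell$ in $x,y$. The differential of $B$ raises this degree by
exactly $\ell$. On the left we thus obtain
\begin{equation}\label{alg:leading}
 x^\ell\,\frac{\partial\rho(v_a)}{\partial b_0}
 +xy^{\ell-1}\,\frac{\partial\rho(v_a)}{\partial b_1}
 +y^\ell\,\frac{\partial\rho(v_a)}{\partial b_2}.
\end{equation}
On the right we obtain zero. For $\ell\geq3$, the reason is that $\eta$ has
polynomial degree $2\ell-2>\ell$. For $\ell=2$, the short monomial is $b_i$
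or $z$; then $|v|<(a+1)\kappa$, and $v_{a+1}=0$.

The three monomials $x^\ell,xy^{\ell-1},y^\ell$ are linearly independent.
Hence all three derivatives in \eqref{alg:leading} vanish, and $\rho(v_a)$
is a nonzero scalar. So $v_a$ has degree zero, and $a\geq1$ because
$|v|>0$. Equation \eqref{alg:recurrence} with $j=a-1$ now says that
$-v_{a-1}/(av_a)$ is a primitive of $\eta$ in $B$. This contradicts
Lemma~\ref{alg:base}.
\end{proof}

\subsection{An acyclic ideal}

We next remove the words with many factors $x$ or $y$. Let $B_j$ be the
part of $B$ of weight $j$, and put
\[
 J=\bigoplus_{j>3\ell}B_j\otimes\Lambda(z,s,t)\subset C.
\]
This ideal is spanned by monomials, so word length makes sense in $C/J$.

\begin{lemma}\label{alg:ideal}
The ideal $J$ is an acyclic differential ideal, and $\rho(J)=0$. Every
monomial of $C$ with degree at most $N_n-|w|$ and length greater than
$5\ell-2$ belongs to $J$.
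\end{lemma}
\begin{proof}
Filter $C$ by the weight of the factor in $B$. The differential of $B$
preserves this weight, while the terms coming from $dz,ds,dt$ increase it
strictly. Thus $J$ is stable under $d$, and its associated graded complex
is a sum of shifted copies of the complexes $B_j$ with $j>3\ell$. These are
acyclic by Lemma~\ref{alg:base}. The filtration is finite in each degree,
so $J$ is acyclic.

The weight of $b_0b_1b_2$ is $3\ell$. Every monomial of $J$ is therefore
divisible by $x$ or $y$, and $\rho(J)=0$.

A monomial outside $J$ has at most $3\ell$ factors from $x,y,b_0,b_1,b_2$.
Each of its other factors has degree at least $\kappa$. Since
\[
 N_n-|w|=(2\ell-2)\kappa+4<(2\ell-1)\kappa,
\]
there are at most $2\ell-2$ such factors in the stated range of degrees.
\end{proof}

\subsection{The Toomer spectrum}

\begin{theorem}\label{alg:main}
Let $\ell\geq2$, $n\geq4\ell$ and $r=n+2\ell$. Every nonzero class in
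$H(M_n)$ of degree less than $N_n$ has Toomer invariant at most $r-\ell$.
Consequently
\[
 \Sigma(M_n)=\{0,1,\ldots,r-\ell\}\cup\{r\}.
\]
\end{theorem}
\begin{proof}
Put $\overline C=C/J$ and $\overline M=\overline C\otimes\Lambda w$. By
Lemma~\ref{alg:ideal}, the projection $C\to\overline C$ is a
quasi-isomorphism through which $\rho$ factors. The kernel of
$M_n\to\overline M$ is an extension of a shifted copy of $J$ by $J$, so
this projection is a quasi-isomorphism too.

Suppose that $u\in\m^{r-\ell+1}$ is a cocycle with $[u]\ne0$ and $|u|<N_n$.
Write $u=u_0+wu_1$ with $u_0,u_1\in C$. The element $u_1$ has degree less
than $N_n-|w|$ and length at least $r-\ell\geq5\ell$. By
Lemma~\ref{alg:ideal} it belongs to $J$. The image $\bar u$ of $u$ in
$\overline M$ is therefore a cocycle of $\overline C$. It is nonzero and
has length greater than $5\ell$, so the same lemma gives $|u|>N_n-|w|$.

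Poincar\'e duality provides a cocycle $v\in M_n$ of degree $N_n-|u|$ with
$[uv]\ne0$. We have $0<|v|<|w|$, and hence $v\in C$. The class
$[\bar u\bar v]\in H^{N_n}(\overline C)\cong H^{N_n}(C)$ has nonzero image
in $H(\overline M)\cong H(M_n)$. Proposition~\ref{alg:detector} yields
\begin{equation}\label{alg:contradiction}
 0\ne\rho(\bar u)\rho(v)\in E^{N_n}.
\end{equation}

The first factor in \eqref{alg:contradiction} has length at least
$r-\ell+1$. The second has length at least $\ell$, by
Proposition~\ref{alg:forced}. Their product thus has length at least $r+1$.
A monomial of $E$ has at most three factors $b_i$, and $|b_i|<|z|=\kappa$.
Any monomial of length at least $r+1$ therefore has degree at least
\[
 3(2\ell-1)+(r-2)\kappa>3+(r-2)\kappa=N_n.
\]
This contradicts \eqref{alg:contradiction} and proves the first assertion.
The second now follows from Proposition~\ref{alg:attained}, because
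$H^{N_n}(M_n)$ is one-dimensional.
\end{proof}

\begin{example}[The smallest member of the family]
Take $\ell=2$ and $n=8$. Then $x,y$ have degree $2$, the $b_i$ have degree
$3$, and $z,s,t,w$ have degrees $6,7,7,47$. The nonzero differentials are
\begin{gather*}
 db_0=x^2,\qquad db_1=xy,\qquad db_2=y^2,\qquad dz=y(xb_1-yb_0),\\
 ds=xz-yb_0b_1,\qquad dt=yz-b_2(xb_1-yb_0),\qquad
 dw=z^8+8z^6(xb_1-yb_0)t.
\end{gather*}
The formal dimension is $63$ and the category is $12$. The Toomer
invariants $0,\ldots,10$ and $12$ occur, but $11$ does not.
\end{example}

\part{Closed manifolds and cell attachments}\label{part:geometry}

\section{Smooth realization}\label{sec:realization}

All our formal dimensions are odd, so no condition on a middle form has to
be checked. We use the following case of rational surgery
\cite[Theorem~1]{Barge1976}, \cite[Theorem~13.2]{Sullivan1977}.

\begin{theorem}[Barge--Sullivan]\label{geo:surgery}
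Let $M$ be a simply connected minimal Sullivan algebra of finite type whose
cohomology satisfies Poincar\'e duality in odd dimension $D\geq5$. Then $M$
is the minimal model of an oriented, simply connected, closed smooth
$D$-manifold.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=r-2\ell\geq4\ell$, and regrade $M_n$ by \eqref{eq:regrade}, using
the weights \eqref{alg:weights}. By Lemma~\ref{lem:regrade} and
Theorem~\ref{alg:main}, the algebra $M_n(K)$ is elliptic and has the
spectrum stated in \eqref{eq:main}. The projection onto $Q_n$ preserves
weights, so it remains a quasi-isomorphism after regrading. Thus
\eqref{eq:comparison} again gives $e_0=\catz=r$.

The weight of $T$ is $(r-2)(3\ell-2)+2$. The new formal dimension is
therefore
\begin{equation}\label{geo:dimension}
 D=6(\ell-1)(r-2)+3+2K\bigl((r-2)(3\ell-2)+2\bigr).
\end{equation}
It is odd and at least $63$, and Theorem~\ref{geo:surgery} supplies the
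manifold. Its minimal model has nine generators, the lowest of which have
degree $2K+2$. This gives the rank and the rational connectivity.
\end{proof}

For $K=0$ and $r=6\ell$, the first examples are the following.
\begin{center}
\begin{tabular}{@{}cccc@{}}
\toprule
$\ell$ & Dimension & $e_0=\catz$ & Missing values\\
\midrule
2 & 63 & 12 & $11$\\
3 & 195 & 18 & $16,17$\\
4 & 399 & 24 & $21,22,23$\\
5 & 675 & 30 & $26,27,28,29$\\
\bottomrule
\end{tabular}
\end{center}

\section{Products and the top cell}\label{sec:cells}

In Theorem~\ref{thm:main} only the orientation lies above the gap. Products
with spheres put more values there.

\begin{corollary}\label{geo:interior}
Let $g\geq1$ and $j\geq0$. For every $r\geq6(g+j+1)$ there is a simply
connected, rationally elliptic, closed smooth manifold $W$ with
\[
 \Sigma(W)=\{0,\ldots,r-g-1\}\cup\{r,\ldots,r+j\}.
\]
\end{corollary}
\begin{proof}
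Let $M$ be minimal and let $a$ be a new closed generator of degree three.
The complex $M\otimes\Lambda a$ is the direct sum of $M$ and $aM$, with
word length shifted by one on the second summand. Hence
$\Sigma(M\otimes\Lambda a)=\Sigma(M)\cup(1+\Sigma(M))$. Now take
$\ell=g+j+1$ and $W=V_{\ell,r,0}\times(S^3)^j$.
\end{proof}

Attaching a cell raises category by at most one
\cite[Theorem~1.32]{CLOT2003}. For $e_0$ there is no such bound, even for
the top cell of an elliptic manifold.

\begin{corollary}\label{geo:topcell}
Let $V=V_{\ell,r,K}$, and let $V^\circ$ be the complement of an open disc
in $V$. Then
\[
 e_0(V^\circ)=r-\ell,\qquad \catz(V^\circ)\geq r-1,\qquad e_0(V)=r.
\]
\end{corollary}
\begin{proof}
Let $D=\dim V$. The inclusion $V^\circ\subset V$ induces isomorphisms on
homotopy and cohomology groups through degree $D-2$. Its minimal model is
therefore an isomorphism in those degrees, compatible with the word-length
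filtrations. Corresponding classes of degree at most $D-2$ have the same
Toomer invariant.

By Poincar\'e duality $H^{D-1}(V;\Q)=0$, and $V^\circ$ has no rational
cohomology above degree $D-2$. So $\Sigma(V^\circ)$ consists of the Toomer
invariants of the classes of $V$ below the top degree. By
Proposition~\ref{alg:attained} and Theorem~\ref{alg:main}, these are
$0,\ldots,r-\ell$. The bound on $\catz(V^\circ)$ follows from
$\catz(V)=r$, since $V$ is obtained from $V^\circ$ by attaching one cell.
\end{proof}

\section{Further remarks and open questions}\label{sec:questions}

The manifolds $V_{\ell,6\ell,K}$ have $5\ell+2$ distinct Toomer invariants,
and so
\[
 \lim_{\ell\to\infty}
 \frac{\#\Sigma(V_{\ell,6\ell,K})}{\catz(V_{\ell,6\ell,K})}=\frac56.
\]
The restriction $r\geq6\ell$ comes from the estimate in
Lemma~\ref{alg:ideal}, which we have not optimized. We do not know whether
this ratio has a positive lower bound over all elliptic spaces.

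Each of our examples has a single gap. Can an elliptic space have
arbitrarily many separate gaps? What is the least rational homotopy rank at
which a gap appears? Theorem~\ref{thm:main} shows that it is at most nine.

Finally, the Hilali conjecture asserts that
$\dim_\Q(\pi_*(X)\otimes\Q)\leq\dim_\Q H^*(X;\Q)$ for elliptic $X$. Our
manifolds $V_{\ell,r,K}$ satisfy it. They do show that it cannot be proved
in general by finding a cohomology class of each Toomer invariant up to the
category.

\end{document}
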